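\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{instance}[equation]{Example}
\newtheorem{situation}[equation]{}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Sol}{\mathrm{Sol}^{0}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tp}{\tilde{\partial}}

\title[Convergence and relative homology]{\(A\)-hypergeometric systems on polydiscs and relative homology}
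\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the solutions of a semi-nonresonant \(A\)-hypergeometric system on a
polydisc with a relative homology group. The polydisc may meet the singular
locus, and the ground field is \(\CC\) or any complete non-archimedean field of
characteristic zero. The theorem of Lee and Zhang on formal solutions is
recovered from the trivial absolute value on \(\CC\). On a \(p\)-adic residue
polydisc the group is rigid homology, and its Frobenius slopes give the exact
order of growth of the Taylor coefficients of every solution. We also prove a
growth formula for an arbitrary matrix and an arbitrary \(p\)-integral rational
parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let \(f_1,\ldots,f_r\) be Laurent polynomials in \(n\) variables, with prescribed
exponents and with a variable vector \(x\) of coefficients. The integrals
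\[
\int (f_1\cdots f_r)^{-1}\,\frac{\mathrm{d}t_1}{t_1}\wedge\cdots\wedge\frac{\mathrm{d}t_n}{t_n}
\]
satisfy one of the \(A\)-hypergeometric systems of
Gelfand--Kapranov--Zelevinsky~\cite{GKZ}, denoted by \(M_{A,\beta_0}\), where
\(\beta_0=(-1,\ldots,-1,0,\ldots,0)\). Extending work of
Huang--Lian--Yau--Zhu~\cite{HLYZ}, Lee and Zhang~\cite{LZ1} proved that if
\(-\beta_0\) is interior to the cone of \(A\), then the formal solutions at any
complex point \(x\) form the group \(\HH_n(U_x,U_x\cap D)\). Here \(U_x\) is the
complement of the hypersurface \(Y_x=\{f_1\cdots f_r=0\}\) in a toric variety
\(X\) with boundary \(D\).

That theorem does not say where a given solution converges, in the complex or in
the \(p\)-adic sense, or how fast the denominators of its coefficients grow. We
show that relative homology answers both questions. For the parameter
\(\beta_0\) our result reads as follows.

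\begin{theorem*}
Suppose that \(-\beta_0\) is interior to the cone of \(A\). Let \(K\) be \(\CC\)
or a complete non-archimedean field of characteristic zero, and let \(B\) be any
open polydisc over \(K\) in the space of coefficients. Let
\(U_B\subset X^{\mathrm{an}}\) be the set of points that lie on none of the
\(Y_{x'}\), \(x'\in B\). Then
\[
\Sol(M_{A,\beta_0},\cO(B))=\HH_n(U_B,U_B\cap D).
\]
If \(K\) is finite over \(\QQ_p\) and \(B\) is the residue polydisc of a point
\(\bar x\), then the right side is the dual of
\(\HH^n_{\rig}(U_{\bar x},U_{\bar x}\cap D)\). In that case the solution
\(\sum c_uy^u\) attached to a nonzero class \(\ell\) satisfies
\[
\max_{|u|\le M}|c_u|\asymp M^{\,n-\sigma(\ell)-\delta}\qquad(M\to\infty),
\]
where \(\sigma(\ell)\) is the least Frobenius slope occurring in \(\ell\), and
\(\delta\) is an explicit constant depending only on \(A\) and \(p\).
\end{theorem*}

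The symbol \(\asymp\) means that each side is at most a constant times the other.
If \(\CC\) is given the trivial absolute value, the functions on the open unit
polydisc are the formal power series, and the first assertion becomes the theorem
of~\cite{LZ1}. In the second assertion no prime is excluded, and \(Y_{\bar x}\)
may have arbitrary singularities. As an application we count the solutions with
integral coefficients (Corollary~\ref{cor:integral}).

The main theorem, Theorem~\ref{thm:main}, allows other parameters, and also
contains the twisted statement of~\cite{LZ2}. Some condition on the parameter is
needed for the description by relative homology. The order of growth can
nevertheless be determined with no resonance condition, and for every matrix
\(A\). This is Theorem~\ref{thm:growth}.

Section~\ref{sec:statement} states the main theorem, compares it with earlier
work, and gives the application. Section~\ref{sec:parameter} replaces the cyclic
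module by a more convenient presentation, whose convergent solutions are computed
in Section~\ref{sec:periods}. Section~\ref{sec:lemma} contains the key estimate,
a two-sided bound for the Gauss norms of a \(p\)-adic solution.
Section~\ref{sec:growth} deduces the general growth formula, and
Section~\ref{sec:proof} assembles the proof.

\section{\(A\)-hypergeometric systems on a polydisc}
\label{sec:statement}

We fix the toric and the analytic notation, define relative homology uniformly in
the ground field, and then state the theorem. Throughout, \(\NN\) contains \(0\),
and \(|u|\) is the sum of the entries of a multi-index \(u\).

\begin{situation}\label{sit:toric}
Let \(K\) be a field of characteristic zero, let \(r,n\ge1\), and put \(d=r+n\).
\begin{enumerate}
\item \(A\) is a \(d\times N\) integer matrix with columns
\(a_{ij}=(\mathbf{1}_i,w_{ij})\), for \(1\le i\le r\) and \(1\le j\le N_i\).
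Here \(\mathbf{1}_i\) is the \(i\)th unit vector of \(\ZZ^r\). As in~\cite{LZ1},
the columns generate \(\ZZ^d\). They span a semigroup \(\NN A\) and a real cone
\(\mathcal{C}\). We write points of \(K^d\) as \(a=(k,w)\in K^r\times K^n\), and
split \(u\in\NN^N\) into blocks \(u_1,\ldots,u_r\).
\item \(\Delta_i\) is the convex hull of the \(w_{ij}\), and \(X\) is any smooth
complete toric variety whose fan refines the normal fan of \(\sum\Delta_i\). Its
torus is \(\mathbb{T}\), and \(D=X\setminus\mathbb{T}\).
\item For \(x\in K^N\) put \(f_{x,i}=\sum_jx_{ij}t^{w_{ij}}\). This is a section
of the line bundle on \(X\) given by \(\Delta_i\). Let \(Y_x\) be the union of
the zero loci of these sections, and \(U_x=X\setminus Y_x\). The functions
\(z_{ij}=t^{w_{ij}}/f_{x,i}\) define a proper map \(z\colon U_x\to\mathbb{A}^N\),
birational onto its image.
\end{enumerate}
Let \(\sD\) be the Weyl algebra over \(K\) in the \(N\) coefficients, and let
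\(E=\sum a_{ij}x_{ij}\partial_{ij}\) be the vector of Euler operators. For
\(\beta\in K^d\), the module \(M_{A,\beta}\) is the quotient of \(\sD\) by the
left ideal generated by the components of \(E-\beta\) and by the operators
\(\partial^u-\partial^{u'}\) with \(Au=Au'\). We write
\(\Sol(M,-)=\mathrm{Hom}_{\sD}(M,-)\), and we always put \(e=-\beta\).
\end{situation}

\begin{situation}\label{sit:analytic}
Let \(K\) be \(\CC\) with its usual absolute value, or a complete non-archimedean
field of characteristic zero. The trivial absolute value is allowed, and
non-archimedean spaces are those of Berkovich. Fix \(x\in K^N\) and real numbers
\(\rho_{ij}>0\), and put \(B=\{x+y:|y_{ij}|<\rho_{ij}\}\). Define a compact subset
\(Z\) of the analytic affine space by
\[
\sum_j\rho_{ij}|z_{ij}|\le1\quad\text{(archimedean)},\qquad
\max_j\rho_{ij}|z_{ij}|\le1\quad\text{(non-archimedean)}
\]
for all \(i\), and put \(U_B=z^{-1}(Z)\). Since
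\(f_{x+y,i}/f_{x,i}=1+\sum_jy_{ij}z_{ij}\), this is the set of points lying on no
\(Y_{x'}\) with \(x'\in B\), even after extension of scalars.

Sections and cohomology over \(U_B\) are always taken in the limit over its
neighbourhoods. The ring \(W\) of functions near \(Z\) is the union of the Banach
algebras
\[
W_R=\Bigl\{\sum b_uz^u:\sum|b_u|\,\|z^u\|\,R^{|u|}<\infty\Bigr\},\qquad R>1,
\]
where \(\|\cdot\|\) is the supremum on \(Z\). A linear form on a quotient of
\(W^m\) is \emph{continuous} if it is bounded on every \(W_R^m\).
\end{situation}

For \(a=(k,w)\in e+\ZZ^d\) consider the multivalued function
\(\omega_a=t^w\prod_if_{x,i}^{-k_i}\). All of these generate the same rank one
connection on \(U_x\cap\mathbb{T}\). A section of this connection has an order,
an element of \(K\), along each component of \(U_x\cap D\). Fix a \(\QQ\)-linear
projection \(c\mapsto c^\flat\) of \(K\) onto \(\QQ\); it plays no role if
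\(\beta\) is rational. Let \(\cE\) be the line bundle on \(U_x\) formed by the
sections whose orders all satisfy \(\ord^\flat>0\). Its connection has
logarithmic poles along \(D\). Put
\[
\Lambda=\{a\in e+\ZZ^d: a^\flat\in\operatorname{int}\mathcal{C}\}.
\]

\begin{definition}
We denote by \(\HH^\bullet(U_B,U_B\cap D;\beta)\) the hypercohomology of
\(\cE\otimes\Omega^\bullet(\log D)\) over \(U_B\). The \emph{relative homology}
\(\HH_n(U_B,U_B\cap D;\beta)\) is the space of continuous linear forms on
\(\Gamma(U_B,\cE\otimes\Omega^n(\log D))\) that vanish on exact forms.
\end{definition}

We trivialize \(\Omega^n(\log D)\) by \(\bigwedge\mathrm{d}t_l/t_l\). By
Lemma~\ref{lem:sections}, \(\HH_n\) is the continuous dual of \(\HH^n\).

\begin{remark}\label{rem:cases}
These are the familiar groups. If \(\beta\in\ZZ^d\), then \(\cE=\cO(-D)\) and we
omit \(\beta\). The complex \(\Omega^\bullet(\log D)(-D)\) is resolved by the
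de~Rham complexes of \(X\) and of the intersections of components of \(D\), so it
computes the de~Rham cohomology of the pair.
\begin{enumerate}
\item Let \(K=\CC\) with the trivial absolute value, \(\rho_{ij}=1\) and
\(\beta\in\ZZ^d\). Then \(\cO(B)=\CC[[y]]\), \(W=\CC[z]\), and continuity is no
condition. By Grothendieck's comparison theorem, \(\HH_n\) is the singular
homology \(\HH_n(U_x,U_x\cap D)\).
\item Let \(K=\CC\) with the usual absolute value. No residue of \(\cE\) lies in
\(-\NN\), and \(t\partial_t+c\) is invertible on convergent power series for
\(c\notin-\NN\). Hence the de~Rham complex resolves the extension by zero of the
local system of horizontal sections on \(U_x\cap\mathbb{T}\). So \(\HH^n\) is the
twisted singular cohomology of the compact semialgebraic pair
\((U_B,U_B\cap D)\).
\item Let \(K\) be finite over \(\QQ_p\), \(x\in\cO_K^N\), \(\rho_{ij}=1\) and
\(\beta\in\ZZ^d\). The pair \((X,D)\) has good reduction, and \(U_B\) is the tube
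of \(U_{\bar x}\). So \(\HH^n=\HH^n_{\rig}(U_{\bar x},U_{\bar x}\cap D)\), which
is finite dimensional~\cite{Be}.
\end{enumerate}
In (2) and (3) the exact forms have finite codimension. By the open mapping
theorem for countable inductive limits of Banach spaces (see~\cite[\S8]{Sch} for
the \(p\)-adic case), \(\HH_n\) is then the full dual of \(\HH^n\).
\end{remark}

\begin{situation}\label{hyp}
\textbf{Hypothesis.}
\begin{enumerate}
\item[(a)] \(h(\beta)\notin h(\NN A)\) for each rational linear form \(h\)
defining a facet of \(\mathcal{C}\).
\item[(b)] \(\bigl|\binom{-k_i}{m}\bigr|^{1/m}\to1\) as \(m\to\infty\), for all
\((k,w)\in\Lambda\) and all \(i\).
\end{enumerate}
\end{situation}

Condition (a) holds if \(\beta\) is semi-nonresonant, and in particular if
\(-\beta\in\operatorname{int}\mathcal{C}\). Condition (b) is automatic for
\(K=\CC\) with either absolute value, since \(k_i\notin-\NN\). It also holds
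whenever \(\beta_1,\ldots,\beta_r\) are rational with \(|\beta_i|\le 1\). This is
clear in residue characteristic zero. In residue characteristic \(p\), at most
\(\lfloor m/p^j\rfloor+1\) of the numbers \(k_i,\ldots,k_i+m-1\) are divisible by
\(p^j\), and none is once \(p^j\) exceeds a constant times \(m\). So the binomial
coefficient has valuation \(O(\log m)\).

\begin{situation}\label{sit:padic}
\textbf{Frobenius and density.}
Let \(K\) be finite over \(\QQ_p\), with \(|p|=1/p\). Let
\(\beta\in\ZZ_{(p)}^d\), and let \(B\) be a residue polydisc, that is,
\(x\in\cO_K^N\) and \(\rho_{ij}=1\). Take the Teichm\"uller point as the centre
\(x\), and choose a power \(q>1\) of \(p\) with \(x_{ij}^q=x_{ij}\) and
\((q-1)\beta\in\ZZ^d\).

The endomorphism \(t\mapsto t^q\) of \(X\) takes \(z_{ij}\) to \(z_{ij}^q/G_i\),
where
\[
G_i=\sum_jx_{ij}z_{ij}^q=1+\Bigl(\sum_jx_{ij}^qz_{ij}^q-\bigl(\sum_jx_{ij}z_{ij}\bigr)^q\Bigr).
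\]
The polynomial in large parentheses is divisible by \(p\), so the binomial series
\(G_i^{-k_i}\) lies in \(W\). Thus pull-back is a continuous operator on
\(\Gamma(U_B,\cE)\), given by
\[
\Phi(\omega_a)=\omega_{qa}\prod_iG_i^{-k_i}.
\]
It preserves exact forms. Frobenius acts on \(\HH_n\) by
\(\ell\mapsto q^n\,\ell\circ\Phi\). In Remark~\ref{rem:cases}(3) this is the
transpose of the Frobenius of rigid cohomology. For \(\ell\ne0\), let
\(q^{-\sigma(\ell)}\) be the spectral radius of Frobenius on the span of the
iterates of \(\ell\).

Let \(s(u)\) be the sum of the base \(p\) digits of all entries of \(u\).
Following Blache's notion of \(p\)-density~\cite{Bl}, we put, for any integer
matrix \(A\),
\[
\delta_A(b)=\inf\Bigl\{\frac{s(u)}{j(p-1)}: j\ge1,\ u\in\NN^N,\ Au=(p^j-1)b\Bigr\}.
\]
With \((1)\) the identity matrix of size one, set
\[
\delta=\delta_A(b)-\sum_{i=1}^r\delta_{(1)}(k_i),\qquad b=(k,w)\in\Lambda.
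\]
By Lemma~\ref{lem:density}, this does not depend on \(b\).
\end{situation}

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item For every \(K\) and \(B\) as in~\ref{sit:analytic}, there is an isomorphism
\[
\HH_n(U_B,U_B\cap D;\beta)\xrightarrow{\ \sim\ }\Sol(M_{A,\beta},\cO(B)).
\]
If \(-\beta=(k,w)\) lies in \(\Lambda\), it takes \(\ell\) to the period
\(\ell\bigl(t^w\prod_if_{x+y,i}^{-k_i}\bigr)\).
\item In Situation~\ref{sit:padic}, the solution \(\sum c_uy^u\) attached to any
\(\ell\ne0\) satisfies
\[
\max_{|u|\le M}|c_u|\asymp M^{\,n-\sigma(\ell)-\delta}\qquad(M\to\infty).
\]
\end{enumerate}
\end{theorem}

For \(\beta=\beta_0\), Remark~\ref{rem:cases}(1) turns part (1) into the main
theorem of~\cite{LZ1}. In Remark~\ref{rem:cases}(2) the sets \(U_B\) exhaust
\(U_x\) as \(B\) shrinks to \(x\), and the limit is the description of germs of
solutions in~\cite{LZ2}. Those papers use the comparison of \(M_{A,\beta}\) with
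Gauss--Manin systems, developed in~\cite{SW,Re} and extended to further
parameters by Steiner~\cite{St}. We do not use it.

On the \(p\)-adic side, the description of solutions by linear forms is Dwork's
dual theory~\cite{Dw3}. Dwork cohomology was compared with rigid cohomology by
Baldassarri--Berthelot~\cite{BB}, and the corresponding arithmetic
\(\sD\)-modules are studied in~\cite{FLWZ,LiZ}. These are the works closest to the
case of radius one in part (1). The relation between growth and Frobenius slopes
was found by Dwork~\cite{Dw2} and made into a conjecture by
Chiarellotto--Tsuzuki~\cite{CT}. Ohkubo~\cite{Oh} proved that conjecture. It
concerns connections in one variable that are ``pure of bounded quotient'', and
its shift is a generic Frobenius slope. In part (2) there are \(N\) variables,
\(M_{A,\beta}\) need not be a connection on \(B\), and the shift is read off from
\(A\), \(\beta\) and \(p\). Digit sums were used in~\cite{AS} to decide the
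integrality of particular \(A\)-hypergeometric series.

\subsection*{An application}
The next statement applies to the complete intersections for which~\cite{LZ1}
finds rank one points.

\begin{corollary}[Integral solutions]\label{cor:integral}
In Situation~\ref{sit:padic}, let \(\beta=\beta_0\) with
\(-\beta_0\in\operatorname{int}\mathcal{C}\), and suppose that for each \(i\) some
\(w_{ij}\) is zero. Then \(\delta=0\). The solutions of \(M_{A,\beta_0}\) in
\(\cO_K[[y]]\) form a lattice whose rank is the number of unit eigenvalues of
Frobenius on \(\HH^n_{\rig,c}(U_{\bar x})\).
\end{corollary}

\begin{proof}
If \(Au=(p^j-1)e\), then \(|u_i|=p^j-1\), so \(s(u)\ge rj(p-1)\). Equality holds
when each \(u_i\) is supported on one column with \(w_{ij}=0\). Thus
\(\delta_A(e)=r\) and \(\delta_{(1)}(1)=1\), so \(\delta=0\). The exponent in
Theorem~\ref{thm:main}(2) cannot be negative, and the bounded solutions therefore
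form the part of \(\HH_n\) of slope \(n\). The rigid cohomology of a smooth
variety has slopes at most its dimension~\cite{CL}, so the strata of
\(U_{\bar x}\cap D\) contribute nothing of slope \(n\). Finally, the part of slope
\(n\) of \(\HH^n_{\rig}(U_{\bar x})\) is Poincar\'e dual to the part of slope
\(0\) of \(\HH^n_{\rig,c}(U_{\bar x})\).
\end{proof}

\begin{instance}
Take \(f=x_0+x_1t_1+x_2t_2+x_3/(t_1t_2)\) and \(\beta=\beta_0\), with
\(\bar x_1\bar x_2\bar x_3\ne0\). Let \(X\) be the minimal resolution of the
``mirror \(\mathbb{P}^2\)''. Then \(D\) is a cycle of nine rational curves. The
integral curve \(Y_{\bar x}\), of arithmetic genus one, misses the six
exceptional curves and meets each of the other three once. The exact sequences of
the pairs give
\[
0\to K\to\HH^2_{\rig}(U_{\bar x},U_{\bar x}\cap D)\to\HH^1_{\rig}(Y_{\bar x})^\vee(-2)\to0.
\]
So the exponents of growth, with multiplicities, are
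\[
(0,1,2),\qquad(\tfrac12,\tfrac12,2),\qquad(0,2),\qquad(2),
\]
when \(Y_{\bar x}\) is ordinary, supersingular, nodal or cuspidal, respectively.
The last case occurs for \(p=3\) and \(x=(0,1,1,1)\). There the formal solutions
have dimension three, but those converging on \(B\) are the multiples of
\[
\sum_{j\ge0}(-1)^j\frac{j!^3}{(3j+2)!}\,\frac{x_0^{3j+2}}{(x_1x_2x_3)^{j+1}}.
\]
The \(j\)th coefficient has absolute value \(3^{s(j)}\). Its maximum for
\(j<3^m\) is \(3^{2m}\), as the theorem predicts.
\end{instance}

\subsection*{Remark on the hypothesis}
Condition~\ref{hyp}(a) cannot be deleted from part (1). For \(\beta=0\) and
\(x=0\), the constants are solutions while \(U_B\) is empty. For such parameters
part (2) is replaced by Theorem~\ref{thm:growth}. We do not treat growth on
polydiscs other than residue polydiscs.

\section{The parameter can be moved into \(\Lambda\)}
\label{sec:parameter}

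Let \(\Sigma\subset e+\ZZ^d\) be a nonempty finite union of translates of
\(\NN A\). An example is \(\Lambda\), which is generated by its finitely many
elements \(a\) with \(a^\flat\in\sum(0,1]\,a_{ij}\). Let \(K[\Sigma]\) have basis
\(\tau^a\), \(a\in\Sigma\), and let \(\partial_{ij}\) act on it as multiplication
by \(\tau^{a_{ij}}\). Let \(M_\Sigma\) be the quotient of
\(\sD\otimes_{K[\partial]}K[\Sigma]\) by the submodule generated by the
components of all \((E+a)\otimes\tau^a\). A solution of \(M_\Sigma\) is a family
\((\varphi_a)_{a\in\Sigma}\) with
\begin{equation}\label{eq:family}
\partial_{ij}\varphi_a=\varphi_{a+a_{ij}},\qquad(E+a)\varphi_a=0.
\end{equation}
We have \(M_{b+\NN A}=M_{A,-b}\), while \(M_\Lambda\) is a system of the kind
studied by Borisov--Horja~\cite{BH}. The next proof is the Euler--Koszul argument
of~\cite{MMW}.

\begin{lemma}\label{lem:contiguity}
For every \(b\in\Lambda\), the map \(M_{A,-b}\to M_\Lambda\) is an isomorphism.
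Under~\ref{hyp}\textup{(a)}, so is \(M_{A,-b}\to M_{A,\beta}\) for every
\(b\in e+\NN A\). In particular \(M_{A,\beta}\simeq M_\Lambda\).
\end{lemma}

\begin{proof}
Both maps come from an inclusion \(\Sigma'\subset\Sigma\) such that
\(h(c)\neq0\) for all \(c\in\Sigma\) and all facet forms \(h\). Let \(L\) be a
\(K[\partial]\)-module graded by \(e+\ZZ^d\). The maps
\(P\otimes\xi\mapsto P(E+\deg\xi)\otimes\xi\) are \(d\) commuting endomorphisms of
\(\sD\otimes_{K[\partial]}L\). Their Koszul complex is exact in \(L\), and for
\(L=K[\Sigma]\) its zeroth homology is \(M_\Sigma\). It suffices to show that it
is acyclic for \(L=K[\Sigma]/K[\Sigma']\).

This \(K[\NN A]\)-module is finitely generated, and it is killed by a monomial
because \(\ZZ A=\ZZ^d\). So it has a finite filtration with quotients
\(\tau^cK[\NN F]\), where \(c\in\Sigma\) and \(F\) is the set of columns on a
proper face of \(\mathcal{C}\). Choose a facet form \(h\) vanishing on \(F\). Every
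\(\partial_{ij}\) occurring in \(h(E)\) kills this quotient. The combination of
the \(d\) endomorphisms given by \(h\) is therefore the nonzero scalar \(h(c)\),
and the Koszul complex is acyclic. The last assertion follows since \(e+\NN A\)
meets \(\Lambda\).
\end{proof}

\begin{lemma}\label{lem:density}
In Situation~\ref{sit:padic}, every \(b\in\Lambda\) satisfies
\((q^j-1)b\in\NN A\) for large \(j\), and \(\delta_A\) is constant on \(\Lambda\).
Likewise \(\delta_{(1)}\) is constant on the positive elements of \(e_i+\ZZ\).
\end{lemma}

\begin{proof}
The semigroup \(\NN A\) contains a translate of \(\mathcal{C}\cap\ZZ^d\). So for
\(b,b'\in\Lambda\) and every large power \(q'\) of \(q\), both \(q'b-b'\) and
\(q'b'-b\) lie in \(\NN A\). This gives the first claim. Let \(Au=(Q-1)b\), with
\(Q>1\) a power of \(p\). Then \((Q^m-1)b=A(1+Q+\cdots+Q^{m-1})u\), and
\[
(q'^2Q^m-1)b'=q'Q^m(q'b'-b)+q'(Q^m-1)b+(q'b-b').
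\]
Since \(s\) is subadditive and \(s(pu)=s(u)\), the right side is \(Au'\) with
\(s(u')\le m\,s(u)+O(1)\). Letting \(m\to\infty\) gives
\(\delta_A(b')\le\delta_A(b)\), and equality follows by symmetry. The same
argument applies to the matrix \((1)\).
\end{proof}

\section{Computation of the periods}
\label{sec:periods}

In this section we find the sections of \(\cE\), match linear forms on them with
formal solutions of \(M_\Lambda\), and decide which of these converge on \(B\).
The first two steps follow Katz~\cite{Ka} and Batyrev~\cite{Ba}. Over \(\CC\),
the third is an elementary case of the Martineau--Aizenberg duality for the
Fantappi\`e transform~\cite{APS}. Put \(\Gamma=\Gamma(U_x,\cE)\).

\begin{lemma}\label{lem:sections}
The map \(\tau^a\mapsto\omega_a\) identifies \(\Gamma\) with the quotient of
\(K[\Lambda]\) by the relations \(\tau^a=\sum_jx_{ij}\tau^{a+a_{ij}}\), for
\(a\in\Lambda\) and \(1\le i\le r\). Moreover
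\(\Gamma(U_B,\cE)=W\otimes_{K[z]}\Gamma\), and \(\cE\) has no higher cohomology
over \(U_B\).
\end{lemma}

\begin{proof}
If some \(f_{x,i}\) is zero, all these spaces vanish. Assume otherwise. A section
over \(U_x\cap\mathbb{T}\) has the form \(g\prod f_{x,i}^{-k_i}\), with \(g\) a
finite sum of monomials \(t^w\). For a ray \(\nu\) of the fan, consider the
condition
\begin{equation}\label{eq:ray}
\langle\nu,w^\flat\rangle>\sum_ik_i^\flat\min_{\Delta_i}\nu\quad\text{for all exponents \(w\) of \(g\).}
\end{equation}
If the divisor \(D_\nu\) meets \(U_x\), then
\(\ord_\nu f_{x,i}=\min_{\Delta_i}\nu\) for all \(i\), and \eqref{eq:ray} is the
condition defining \(\cE\) along \(D_\nu\). If it does not, then
\(\ord_\nu f_{x,i}>\min_{\Delta_i}\nu\) for some \(i\). In that case
\eqref{eq:ray} becomes true after numerator and denominator are multiplied by a
high power of \(\prod f_{x,i}\). This operation also makes all \(k_i^\flat\)
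positive. Now \(\operatorname{int}\mathcal{C}\) consists of the real points
\((k,w)\) with all \(k_i>0\) and \(w\in\operatorname{int}\sum k_i\Delta_i\). Hence
\(\Gamma\) is the span of the \(\omega_a\), \(a\in\Lambda\).

The stated relations hold in \(\Gamma\). Modulo them, each element of
\(K[\Lambda]\) is a combination of \(\tau^{(k,w)}\) with a single \(k\), and the
corresponding \(\omega_{(k,w)}\) are linearly independent. This proves the first
claim.

The orders \(\ord^\flat\omega_e\) define a \(\QQ\)-divisor \(\Theta\) on \(U_x\).
It is supported on \(D\) and is \(\QQ\)-linearly trivial. Since \(-D\) is a
canonical divisor, \(\cE\simeq\cO(K_{U_x}+\lceil\Theta\rceil)\). The relative
Kawamata--Viehweg theorem~\cite[Theorem~1-2-3]{KMM} says that such a sheaf has no
higher direct images under a proper birational map, provided \(\Theta\) is
relatively nef and its fractional part has normal crossing support. So
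\(R^iz_*\cE=0\) for \(i>0\). The remaining claims follow from GAGA for the proper
map \(z\), and from Theorems A and B on the Stein or affinoid neighbourhoods of
\(Z\) (see~\cite[Chapters 2 and 3]{Bk} in the non-archimedean case).
\end{proof}

For each \(i\), choose nonzero scalars \(\gamma_i(k)\), for \(k\in e_i+\ZZ\) with
\(k^\flat>0\), such that \(\gamma_i(k+1)=-k\gamma_i(k)\). If \(e\in\Lambda\), we
take \(\gamma_i(e_i)=1\). For \(a=(k,w)\) put \(\gamma(a)=\prod\gamma_i(k_i)\). Let
\(\langle u\rangle=\prod_i|u_i|!\,/\,u!\).

\begin{lemma}\label{lem:formal}
Linear forms \(\ell\) on \(\Gamma\) that vanish on exact forms correspond
bijectively to solutions of \(M_\Lambda\) in \(K[[y]]\), by the formula
\begin{equation}\label{eq:period}
\begin{split}
\varphi_a(x+y)&=\gamma(a)\,\ell\Bigl(t^w\prod_if_{x+y,i}^{-k_i}\Bigr)\\
&=\gamma(a)\sum_u\prod_i\binom{-k_i}{|u_i|}\,\langle u\rangle\,\ell(z^u\omega_a)\,y^u.
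\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first equations in \eqref{eq:family} say that
\(\varphi_a(x+y)=\sum_u\varphi_{a+Au}(x)y^u/u!\). Given these, we have
\(\partial_{ij}(E+a)\varphi_a=(E+a+a_{ij})\varphi_{a+a_{ij}}\). So the second
equations hold as soon as they all hold at \(x\), that is, when
\[
a\,\varphi_a(x)+\sum_{i,j}x_{ij}\,a_{ij}\,\varphi_{a+a_{ij}}(x)=0\qquad(a\in\Lambda).
\]
Define \(\ell\) on \(K[\Lambda]\) by \(\varphi_a(x)=\gamma(a)\ell(\tau^a)\). The
equation says that \(\ell\) kills the components of
\(a\tau^a-\sum k_ix_{ij}a_{ij}\tau^{a+a_{ij}}\). The first \(r\) components are
nonzero multiples of the relations in Lemma~\ref{lem:sections}. The other \(n\)
map to the \(t_l\partial_{t_l}\omega_a\), which span the exact forms. The Taylor
series above is then \eqref{eq:period}.
\end{proof}

\begin{lemma}\label{lem:converge}
Assume~\ref{hyp}\textup{(b)}. The series \eqref{eq:period} all converge on \(B\) if
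and only if \(\ell\) extends to an element of \(\HH_n(U_B,U_B\cap D;\beta)\). The
extension is unique.
\end{lemma}

\begin{proof}
We claim that \(|\langle u\rangle|\,\|z^u\|\,\rho^u\) lies between
\((1+|u|)^{-c}\) and \(1\), for some constant \(c\). In the non-archimedean case
\(\|z^u\|\rho^u=1\), and \(v_p\langle u\rangle\le s(u)/(p-1)=O(\log(1+|u|))\) for
each prime \(p\). In the archimedean case
\(\|z^u\|\rho^u=\prod(u_{ij}/|u_i|)^{u_{ij}}\). The quantity in question is then
the product over \(i\) of the largest term in the multinomial expansion of
\((\sum_ju_{ij}/|u_i|)^{|u_i|}=1\), which has at most \((1+|u_i|)^{N_i}\) terms.
This proves the claim.

By the claim and~\ref{hyp}(b), \(\varphi_a\) converges on \(B\) exactly when
\(|\ell(z^u\omega_a)|=O(\|z^u\|R^{|u|})\) for every \(R>1\). This says that
\(g\mapsto\ell(g\omega_a)\) extends continuously to \(W\). Finitely many
\(\omega_a\) generate \(\Gamma\) over \(K[z]\), and polynomials are dense in each
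\(W_R\). So the extensions are unique, respect the \(W\)-linear relations among
the generators, and define a continuous form on \(W\otimes_{K[z]}\Gamma\). Since
\(t_l\partial_{t_l}z_{ij}\) is a polynomial in \(z\), the map
\(g\mapsto\ell(t_l\partial_{t_l}(g\omega_a))\) is continuous on \(W\), and hence
zero. The converse is immediate.
\end{proof}

\section{A lemma on Gauss norms}
\label{sec:lemma}

We express a solution through its Frobenius transforms, and show that the
resulting bound for its Gauss norm is sharp up to a constant. The upper bound
follows Dwork's method. For the lower bound we use the Euler operators to rule
out cancellation.

\begin{situation}\label{sit:dwork}
\textbf{Setting.}
In this section and the next, \(A\) is \emph{any} \(d\times N\) integer matrix of
rank \(d\), with columns \(a_1,\ldots,a_N\).
\begin{itemize}
\item \(K\) is finite over \(\QQ_p\) and contains \(\pi\) with \(\pi^{p-1}=-p\).
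Thus \(|\pi^{|u|}/u!|=|\pi|^{s(u)}\). Put \(\tp_j=\partial_j/\pi\).
\item \(q>1\) is a power of \(p\), \((q-1)e\in\ZZ^d\), and \(B\) is the open unit
polydisc around a point \(x\in K^N\) with \(x_j^q=x_j\).
\item For \(a\in e+\ZZ^d\), \(H_a\) is the space of \(\varphi\in\cO(B)\) such that
\((E+a)\varphi=0\) and \(\tp^u\varphi\) depends only on \(Au\). It is finite
dimensional, because the system is holonomic~\cite{Ad}. For \(A\) as
in~\ref{sit:toric}, \(Au\) determines \(|u|\), so \(H_a=\Sol(M_{A,-a},\cO(B))\).
For inhomogeneous \(A\), the use of \(\tp\) is the customary rescaling of the
variables by \(\pi\).
\item For \(\varphi=\sum c_uy^u\) and \(0<\rho<1\), put
\(|\varphi|_\rho=\max|c_u|\rho^{|u|}\). Then
\begin{equation}\label{eq:cauchy}
|\tp^v\varphi|_\rho\le|\pi|^{-s(v)}\rho^{-|v|}\,|\varphi|_\rho .
\end{equation}
\end{itemize}
\end{situation}

A power series is \emph{overconvergent} if it converges on a polydisc of radius
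greater than one. Dwork~\cite[\S4]{Dw1} proved that the coefficient of \(T^i\) in
\(\exp\pi(T-T^p)\) has valuation at least \(i(p-1)/p^2\). Consequently
\(\exp\pi(T-T^Q)\) and its reciprocal are overconvergent for each power \(Q\) of
\(p\). We need a bound that is uniform in \(Q\).

\begin{lemma}\label{lem:splitting}
Write \(\exp\pi(T-T^Q)=\sum\varepsilon_iT^i\). Then \(|\varepsilon_i|=|\pi|^{s(i)}\)
for \(i<Q\). There are constants \(C\) and \(\eta<1\), depending only on \(p\), with
\(|\varepsilon_i|\le C|\pi|^{s(i)}\eta^{i/Q}\) for all \(i\).
\end{lemma}

\begin{proof}
For \(i<Q\) we have \(\varepsilon_i=\pi^i/i!\). Suppose \(Q=p\). Multiplying the two
exponential series gives \(|\varepsilon_i|\le|\pi|^{s(i)}\), by subadditivity of
\(s\). Together with Dwork's bound and \(s(i)=O(\log i)\), this gives \(\eta<1\) and
\(c\) with \(|\varepsilon_i|\le|\pi|^{s(i)}\eta^{\max(i-c,0)}\).

For \(Q=p^l\), our series is the product of those for \(Q=p\) evaluated at
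\(T,T^p,\ldots,T^{p^{l-1}}\). If \(i=\sum_{j<l}i_jp^j\), then
\(\sum s(i_j)\ge s(i)\) and \(\max i_j\ge i/Q\). The bound follows with
\(C=\eta^{-c}\).
\end{proof}

Let \(\varphi\in H_e\). Define a linear form on \(K[e+\NN A]\) by
\(\lambda(\tau^{e+Au})=\tp^u\varphi(x)\). These values are \(O(R^{|u|})\) for every
\(R>1\). So \(\lambda\) extends to products of \(\tau^a\), \(a\in e+\NN A\), with
overconvergent series in \(\tau^{a_1},\ldots,\tau^{a_N}\), over any complete
extension of \(K\). With \(F_y(\tau)=\sum y_j\tau^{a_j}\), Taylor's formula reads
\(\varphi(x+y)=\lambda(\tau^e\exp\pi F_y)\). As in Lemma~\ref{lem:formal}, the
Euler equations say precisely that \(\lambda\) kills the images of the operators
\[
\nabla_l=\tau_l\partial_{\tau_l}+\pi\,\tau_l\partial_{\tau_l}(F_x),\qquad 1\le l\le d.
\]

Let \(Q=q^m\) and \(\vartheta_m=\exp\pi(F_x(\tau^Q)-F_x(\tau))\). For
\(b\in e+\ZZ^d\) with \(Qb\in e+\NN A\), put
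\[
\lambda_m(\tau^b)=\lambda(\tau^{Qb}\vartheta_m),\qquad
\varphi_{m,b}(x+y)=\lambda_m(\tau^b\exp\pi F_y).
\]
For every \(a\) we have the vector identity
\begin{equation}\label{eq:nabla}
\nabla(\tau^a\vartheta_m)=\Bigl(a+Q\pi\sum_jx_ja_j\tau^{Qa_j}\Bigr)\tau^a\vartheta_m .
\end{equation}
Taking \(a=Qb\) shows that \(\lambda_m\) kills the image of \(\nabla\). Also
\(\lambda_m(\tau^{b+Av})=O(R^{|v|})\) for every \(R>1\). Hence
\(\varphi_{m,b}\in H_b\), and \(\tp^v\varphi_{m,b}=\varphi_{m,b+Av}\). The
construction may be repeated with \(b\) in place of \(e\). Since
\(\vartheta_{m+m'}(\tau)=\vartheta_m(\tau)\vartheta_{m'}(\tau^Q)\), we get
\begin{equation}\label{eq:transitive}
(\varphi_{m,b})_{m',b'}=\varphi_{m+m',b'}\qquad\text{if }q^{m'}b'\in b+\NN A .
\end{equation}

Call \(u\in\NN^N\) \emph{admissible} (for \(m\)) if \(b(u)=(e+Au)/Q\) lies in
\(\ZZ_{(p)}^d\). It then lies in \(e+\ZZ^d\), because \((Q-1)e\in\ZZ^d\). Call
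\(u\) \emph{reduced} if all its entries are less than \(Q\). Put
\(\varepsilon_u=\prod\varepsilon_{u_j}\).

\begin{lemma}\label{lem:expansion}
Let \(\zeta\) be a point of \(B\) over a complete extension of \(K\), and let
\(\zeta^Q=(\zeta_j^Q)_j\). For all \(v\in\NN^N\),
\[
(\tp^{Qv}\varphi)(\zeta)=\sum_{u\ \mathrm{admissible}}\varepsilon_u\,\zeta^u\,(\tp^v\varphi_{m,b(u)})(\zeta^Q).
\]
\end{lemma}

\begin{proof}
Let \(a\in e+\NN A\) with \(a\notin Q\ZZ_{(p)}^d\). Some coordinate of \(a\) has
absolute value greater than \(|Q|\), and the same holds for each \(a+QAv'\).
Applying \eqref{eq:nabla} \(i\) times gives
\[
|\lambda(\tau^a\vartheta_m)|\le|\pi|^i\max_{|v'|=i}|\lambda(\tau^{a+QAv'}\vartheta_m)|.
\]
The right side tends to zero, so \(\lambda(\tau^a\vartheta_m)=0\).

Now \((\tp^{Qv}\varphi)(\zeta)=\lambda(\tau^{e+QAv}\exp\pi F_{\zeta-x})\), and
\[
\exp\pi F_{\zeta-x}(\tau)=\vartheta_m\cdot\sum_u\varepsilon_u\zeta^u\tau^{Au}\cdot\exp\pi F_{\zeta^Q-x}(\tau^Q).
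\]
All three factors are overconvergent, since \(\zeta^Q\in B\). By the first
paragraph only admissible \(u\) contribute, and they contribute the stated terms.
\end{proof}

From now on, fix \(\rho\) with \(\max(\sqrt\eta,1/p)<\rho<1\), and put
\[
V_m=\max\bigl\{|\pi|^{s(u)}\,|\varphi_{m,b(u)}|_\rho: u\text{ admissible and reduced}\bigr\},
\]
with \(V_m=0\) if there is no such \(u\).

\begin{lemma}\label{lem:key}
We have \(|\varphi|_{\rho^{1/Q}}\asymp V_m\), with constants independent of \(m\)
and \(\varphi\).
\end{lemma}

\begin{proof}
Let \(K'\) be the completion of \(K(y)\) for the Gauss norm of radius
\(\rho^{1/Q}\), and let \(\zeta=x+y\in K'^N\). Then
\(|\psi(\zeta)|=|\psi|_{\rho^{1/Q}}\) for all \(\psi\in\cO(B)\). We work in the
Banach algebra of the closed polydisc of radius \(\rho\) around \(x\) over \(K'\),
and regard \(\zeta\) as a constant. For admissible \(u\), put
\(\Xi_u=\varepsilon_u\zeta^u\varphi_{m,b(u)}\).

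Write \(u=\bar u+Qv\) with \(\bar u\) reduced, and call \(|v|\) the height of
\(u\). Then \(\bar u\) is admissible, \(s(u)=s(\bar u)+s(v)\), and
\(\varphi_{m,b(u)}=\tp^v\varphi_{m,b(\bar u)}\). By Lemma~\ref{lem:splitting} and
\eqref{eq:cauchy},
\begin{equation}\label{eq:tail}
|\Xi_u|_\rho\le C^N(\eta/\rho)^{|v|}\,V_m .
\end{equation}
So \(\Xi=\sum_u\Xi_u\) converges, and \(|\Xi|_\rho\le C^NV_m\).

We have \(\zeta_j^Q\equiv x_j+y_j^Q\pmod p\), so \(|\zeta_j^Q-x_j|\le\rho\). We may
thus compute \(|\Xi|_\rho\) from the Taylor series at \(\zeta^Q\).
Lemma~\ref{lem:expansion} gives
\[
|\Xi|_\rho=\max_v|\pi|^{s(v)}\rho^{|v|}\,|(\tp^v\Xi)(\zeta^Q)|
=\max_v|\pi|^{s(v)}\rho^{|v|}\,|\tp^{Qv}\varphi|_{\rho^{1/Q}}
=|\varphi|_{\rho^{1/Q}}.
\]
The last equality follows from \eqref{eq:cauchy} and \(s(Qv)=s(v)\); the maximum
is attained at \(v=0\). It remains to bound \(|\Xi|_\rho\) from below, and we may
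assume \(V_m>0\).

Since \(\eta<\rho^2\), we can fix an integer \(L\ge0\) with
\(C^N(\eta/\rho)^L<\rho^{N+L}\). The points \(b(u)\) with \(u\) of height at most
\(L\) are bounded in \(\mathbb{R}^d\) uniformly in \(m\). They therefore lie in a
finite set \(S\subset e+\ZZ^d\) independent of \(m\). For \(b\in S\) and a large
fixed integer \(J\), the polynomial
\[
\Pi_b(c)=\prod_{l=1}^d\binom{J+c_l-b_l}{J}\binom{J-c_l+b_l}{J}
\]
equals \(1\) at \(b\), vanishes on \(S\setminus\{b\}\), and takes integer values on
\(e+\ZZ^d\). The Euler operators have norm at most \(1/\rho\). So the finitely many
operators \(\Pi_b(-E)\) have norm at most some \(C'\) independent of \(m\). Note
that \(\Pi_b(-E)\Xi_u=\Pi_b(b(u))\Xi_u\).

Let \(u_0\) attain the maximum \(V_m\), and take \(b=b(u_0)\). Then
\[
\Pi_b(-E)\,\Xi=P(\zeta)\,\varphi_{m,b}+\sum_{\mathrm{height}(u)>L}\Pi_b(b(u))\,\Xi_u,
\]
where \(P(\zeta)\) is the sum of \(\varepsilon_u\zeta^u\) over the \(u\) of height at
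most \(L\) with \(b(u)=b\). The polynomial \(P\) has degree at most \((N+L)Q\), and
its coefficient \(\varepsilon_{u_0}\) has absolute value \(|\pi|^{s(u_0)}\).
Translation by \(x\) preserves the Gauss norm of radius one, so
\(|P(\zeta)|\ge\rho^{N+L}|\pi|^{s(u_0)}\). The first term on the right thus has
norm at least \(\rho^{N+L}V_m\). By \eqref{eq:tail} and the choice of \(L\), the
second is strictly smaller. Hence \(C'|\Xi|_\rho\ge\rho^{N+L}V_m\).
\end{proof}

\section{Growth for an arbitrary parameter}
\label{sec:growth}

We keep Setting~\ref{sit:dwork}, which imposes no resonance condition. Call
\(b\in e+\NN A\) \emph{periodic} if \((q^j-1)b\in\NN A\) for some \(j\ge1\). Then
\(\Psi\colon\psi\mapsto\psi_{j,b}\) is an endomorphism of \(H_b\), and
\(\Psi^k\psi=\psi_{jk,b}\) by \eqref{eq:transitive}. Let \(q^{j\mu(\psi)}\) be the
spectral radius of \(\Psi\) on the span of the iterates of \(\psi\), so that
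\(\mu(\psi)\in\QQ\cup\{-\infty\}\). The positive and negative powers of a
unipotent matrix over a \(p\)-adic field are bounded. The Jordan decomposition
therefore gives
\begin{equation}\label{eq:jordan}
|\Psi^k\psi|_\rho\asymp q^{jk\mu(\psi)}\qquad(k\to\infty).
\end{equation}
In particular \(\mu(\psi)\) does not depend on \(j\). Recall that
\(\varphi_{0,b}=\tp^v\varphi\) for \(b=e+Av\).

\begin{theorem}\label{thm:growth}
In Setting~\ref{sit:dwork}, let \(\varphi=\sum c_uy^u\) be a nonzero element of
\(H_e\). The maximum
\[
\alpha=\max\{\mu(\varphi_{0,b})-\delta_A(b): b\in e+\NN A\text{ periodic}\}
\]
exists and is rational, and \(\max_{|u|\le M}|c_u|\asymp M^\alpha\) as
\(M\to\infty\).
\end{theorem}

\begin{proof}
A \emph{loop} is a triple \((b,j,u)\) with \(b\in e+\NN A\), \(j\ge1\),
\(u\in\NN^N\) and \(Au=(q^j-1)b\). Its \emph{value} is
\(\mu(\varphi_{0,b})+j^{-1}\log_q|\pi|^{s(u)}\), an element of
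\(\QQ\cup\{-\infty\}\). In the definition of \(\delta_A\) we may restrict to powers
of \(q\), by replacing \(u\) with \((1+p^j+\cdots+p^{j(k-1)})u\). So \(\alpha\), read
as a supremum, is the supremum of the values of the loops.

\emph{Lower bound.} Let \((b,j,u)\) be a loop of value \(\alpha'\), with
\(b=e+Av_0\). For \(m=jk\), the vector \(u'=v_0+(1+q^j+\cdots+q^{j(k-1)})u\) is
admissible and \(b(u')=b\). Write \(u'=\bar u+Qv\) with \(\bar u\) reduced. Then
\(v\) is bounded independently of \(k\), and \(s(\bar u)\le k\,s(u)+s(v_0)\). By
\eqref{eq:cauchy} and \eqref{eq:jordan}, for large \(k\),
\begin{equation}\label{eq:lower}
V_m\ge|\pi|^{s(\bar u)}|\varphi_{m,b(\bar u)}|_\rho
\ge c\,|\pi|^{k\,s(u)}|\Psi^k\varphi_{0,b}|_\rho\ge c'q^{m\alpha'},
\end{equation}
with \(c,c'>0\) independent of \(k\).

\emph{Upper bound.} Let \(S\) be the finite set in the proof of
Lemma~\ref{lem:key}. For \(b,b'\in S\) and \(v\in\{0,\ldots,q-1\}^N\) with
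\(qb'=b+Av\), draw an edge from \(b\) to \(b'\) of weight \(s(v)\). A walk of length
\(i\) from \(b\) to \(b'\) yields \(u\) with \(q^ib'=b+Au\), and its weight is
\(s(u)\). Conversely, if \(u\) is admissible and reduced for \(m\), its base \(q\)
digits define a walk of length \(m\) and weight \(s(u)\) from \(e\) to \(b(u)\).

Take such a \(u\), with \(m\ge\#S\). Split its walk into simple cycles and a path
of length less than \(\#S\). Among these cycles choose one of least mean weight.
Let it have length \(j\) and pass through \(b_*\), so that \((q^j-1)b_*=Au_*\),
with \(s(u_*)\) its weight. Then
\begin{equation}\label{eq:mean}
s(u)\ge m\,s(u_*)/j-O(1).
\end{equation}
Any walk of length at least \(j\,\#S\) can be shortened by a multiple of \(j\)
without moving its ends. Apply this before and after a visit to \(b_*\). We obtain
walks from \(e\) to \(b_*\) and from \(b_*\) to \(b(u)\), of lengths
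\(i,i'<j\,\#S\), with \(m=i+jk+i'\) for some \(k\ge0\).

Put \(b=q^ib_*\). Then \((b,j,q^iu_*)\) is a loop, and it belongs to a finite set
\(\mathcal{L}\) of loops independent of \(m\) and \(u\). Also
\(q^{i+i'}b(u)\in b+\NN A\), so \eqref{eq:transitive} gives
\[
\varphi_{m,b(u)}=(\Psi^k\varphi_{0,b})_{i+i',\,b(u)}.
\]
Only finitely many maps \(\psi\mapsto\psi_{i+i',b(u)}\) occur here, and they are
linear maps between finite dimensional spaces. By \eqref{eq:jordan} and
\eqref{eq:mean} we get \(V_m=O(q^{m\alpha_0})\) for large \(m\), where
\(\alpha_0\) is the largest value of a loop in \(\mathcal{L}\).

\emph{Conclusion.} The norms \(|\varphi|_{\rho^{1/Q}}\) are positive and
nondecreasing in \(m\). By Lemma~\ref{lem:key}, \(\mathcal{L}\) is therefore
nonempty and \(\alpha_0\ge0\). By \eqref{eq:lower} no loop has a larger value, so
\(\alpha=\alpha_0\), and this value is attained. The two bounds give
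\(|\varphi|_{\rho^{1/Q}}\asymp Q^\alpha\) for \(m\) in an arithmetic progression.
By monotonicity,
\[
\max_u|c_u|\,\rho^{|u|/M}\asymp M^\alpha\qquad\text{for real }M\ge1.
\]
Taking \(M=|u|\) gives \(|c_u|=O(|u|^\alpha)\). So the terms with \(|u|>RM\) are at
most a constant times \(M^\alpha\sup_{t>R}t^\alpha\rho^t\). For a large fixed \(R\)
they cannot attain the maximum. Hence \(\max_{|u|\le RM}|c_u|\) is at least a
positive constant times \(M^\alpha\), and the theorem follows.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We return to the matrix of Situation~\ref{sit:toric}. By
Lemma~\ref{lem:contiguity}, the modules \(M_{A,\beta}\) and \(M_\Lambda\) have the
same solutions in \(\cO(B)\). By Lemmas~\ref{lem:formal} and~\ref{lem:converge},
these form the space \(\HH_n(U_B,U_B\cap D;\beta)\). If \(e\in\Lambda\), the
solution of \(M_{A,\beta}\) is the component \(\varphi_e\) in \eqref{eq:period}.
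This proves part (1). It also shows that for every \(b\in\Lambda\) the map
\begin{equation}\label{eq:component}
\HH_n(U_B,U_B\cap D;\beta)\to\Sol(M_{A,-b},\cO(B)),\qquad\ell\mapsto\varphi_b,
\end{equation}
is an isomorphism.

For part (2) we may enlarge \(K\) so that it contains \(\pi\). The isomorphisms of
Lemma~\ref{lem:contiguity} and their inverses act on solutions by elements of
\(\sD\). Each of these bounds \(\max_{|u|\le M}|c_u|\) for one solution by a
constant times the maximum over \(|u|\le M+O(1)\) for the other. So we may assume
\(e\in\Lambda\). We must compare the Frobenius of Section~\ref{sec:lemma} with
\(\Phi\). As in~\cite{Ka}, we use a formal Laplace transform.

For positive \(k\in e_i+\ZZ\), put \(I_i(T^k)=\pi^{e_i-k}\gamma_i(k)\). These values
grow at most polynomially in \(k\), so \(I_i\) extends to overconvergent series.
We have \(\pi I_i(T^{k+1})=-kI_i(T^k)\), which means that \(I_i\) kills the image
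of \(T\partial_T+\pi T\). Put \(J_i(k)=I_i(T^{qk}\exp\pi(T^q-T))\). From
\[
(T\partial_T+\pi T)\bigl(T^{qk}\exp\pi(T^q-T)\bigr)=q(k+\pi T^q)\,T^{qk}\exp\pi(T^q-T)
\]
we get \(\pi J_i(k+1)=-kJ_i(k)\). Hence there is \(g_i\in K\) such that
\begin{equation}\label{eq:gauss}
J_i(k)=g_i\,I_i(T^k),\qquad\frac{\pi^j}{j!}J_i(k+j)=\binom{-k}{j}J_i(k).
\end{equation}

To find \(|g_i|\), apply Theorem~\ref{thm:growth} to the matrix \((1)\), the point
\(1\), and the solution \((1+y)^{-e_i}\). Its linear form \(\lambda\) is \(I_i\), and
\(\lambda_m=g_i^m\lambda\) by \eqref{eq:gauss}. Its coefficients lie in \(\ZZ_p\),
so \(\alpha=0\). With Lemma~\ref{lem:density} this gives
\begin{equation}\label{eq:stickelberger}
\log_q|g_i|=\delta_{(1)}(e_i),
\end{equation}
which is a form of Stickelberger's theorem. Put \(g=\prod g_i\).

For \(\ell\in\HH_n\), define a linear form on \(K[\Lambda]\) by
\[
\lambda^\ell(\tau^a)=\ell(\omega_a)\prod_iI_i(T^{k_i}),\qquad a=(k,w).
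\]
By \eqref{eq:period}, its restriction to \(K[e+\NN A]\) is the form \(\lambda\)
attached in Section~\ref{sec:lemma} to \(\varphi=\varphi_e\). To evaluate
\(\lambda^\ell\), one substitutes \(\tau^a\mapsto\omega_a\prod T_i^{k_i}\) and applies
\(\ell\) and the \(I_i\). Since \(\sum_jx_{ij}z_{ij}=1\), the substitution turns
\(\vartheta_1\) into
\[
\prod_i\exp\pi(G_iT_i^q-T_i)=\prod_i\exp\pi(T_i^q-T_i)\cdot\exp\bigl(\pi(G_i-1)T_i^q\bigr).
\]
Each factor on the right is overconvergent in \(T_i\) and \(z\), because \(G_i-1\)
is a polynomial divisible by \(p\). We may thus expand the second factors and use
\eqref{eq:gauss}. For \(a\in\Lambda\) we obtain
\begin{align*}
\lambda^\ell(\tau^{qa}\vartheta_1)
&=\ell\Bigl(\omega_{qa}\prod_i\sum_{j\ge0}\frac{\pi^j}{j!}J_i(k_i+j)(G_i-1)^j\Bigr)\\
&=\ell\Bigl(\omega_{qa}\prod_iJ_i(k_i)\,G_i^{-k_i}\Bigr)
=g\,\lambda^{\ell\circ\Phi}(\tau^a).
\end{align*}
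By iteration, \(\lambda_m\) is a restriction of \(g^m\lambda^{\ell\circ\Phi^m}\).

Now let \(b\in e+\NN A\). By Lemma~\ref{lem:density}, \(b\) is periodic and
\(\delta_A(b)=\delta_A(e)\). We have just shown that the isomorphism
\eqref{eq:component} carries the operator \(\ell\mapsto g^j\,\ell\circ\Phi^j\) to
\(\Psi\). Since Frobenius is \(\ell\mapsto q^n\,\ell\circ\Phi\), this gives
\[
\mu(\varphi_{0,b})=\log_q|g|+n-\sigma(\ell).
\]
By \eqref{eq:stickelberger}, the exponent in Theorem~\ref{thm:growth} is therefore
\[
\alpha=n-\sigma(\ell)+\sum_i\delta_{(1)}(e_i)-\delta_A(e)=n-\sigma(\ell)-\delta .
\]
This proves part (2). \qed

\end{document}
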